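\documentclass[12pt,oneside,reqno]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem*{nonumlemma}{Lemma}
\newtheorem{corollary}{Corollary}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\ZZ{\mathbb Z}
\def\QQ{\mathbb Q}
\def\RR{\mathbb R}
\def\FF{\mathbb F}
\def\epsilon{\varepsilon}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\fl}[1]{\lfloor #1 \rfloor}

\begin{document}

\title[Squares in Elliptic Divisibility Sequences]
{Squares and Primes of Odd Multiplicity in Elliptic Divisibility Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(D_n)$ be the elliptic divisibility sequence of a rational point that lies on the bounded real
component of an elliptic curve, has everywhere nonsingular reduction, and satisfies one of two conditions
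modulo 4. We prove that $D_q$ has a primitive prime divisor of odd multiplicity for every odd prime
power $q \ge 5$, and that $D_n$ can be a square only if $n = 2^a$ or $n = 3 \cdot 2^a$.
These conclusions are uniform in the curve and the point. We also show that no product of two or more
consecutive terms ending beyond $D_4$ is a square. Finally, we bound the exponent $a$ explicitly and deduce
bounds, independent of the genus, for the rational points on certain double covers of elliptic curves of rank one.
\end{abstract}

\subjclass[2020]{11G05 (primary), 11A15, 11B39, 11G30 (secondary)}

\maketitle

\section{Introduction}

Let $E$ be an elliptic curve given by a Weierstrass equation with integer coefficients and let $P \in E(\QQ)$ have
infinite order. The denominator of the $x$-coordinate of $nP$ is the square of a positive integer $D_n$, and
$D_1, D_2, \dots$ is the {\it elliptic divisibility sequence} of $P$. A prime dividing $D_n$ and no earlier term is a
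{\it primitive divisor} of $D_n$. All but finitely many terms have one (\cite{Si2}).

These sequences are the elliptic counterparts of Lucas sequences. For Lucas sequences with positive discriminant
whose parameters satisfy suitable conditions at 2, the possible indices of square terms are known for all the sequences at once
(\cite{Ro}, \cite{R-M}, \cite{G}). For elliptic divisibility sequences the general result, due to
Everest, Reynolds and Stevens (\cite{ERS}), is that each individual sequence contains only finitely many squares.
It rests on Faltings's theorem, and it excludes no index uniformly as the curve varies.

We solve the uniform problem, up to the power of 2 in the index, for the points satisfying
three local conditions: $P$ lies on the bounded component of $E(\RR)$, has nonsingular reduction at every prime, and
is of one of two types modulo 4. For such a point we show that $D_q$ has a primitive divisor of odd multiplicity
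for every odd prime power $q \ge 5$, and that $D_n$ is not a square unless the odd part of $n$ is 1 or 3.
The proof expresses the Jacobi symbol of two terms of the sequence through the signs of circular units.
We then use the binary digits of an elliptic logarithm to bound the power of 2 in $n$, by a quantity that is explicit but
depends on $P$. Lastly, we apply these results to rational points on double covers of $E$.
The problem for arbitrary points remains open.

\section{Denominators and Signs}

Throughout, $E$ is the elliptic curve
$$
y^2 + a_1 xy + a_3 y = x^3 + a_2 x^2 + a_4 x + a_6, \qquad a_i \in \ZZ ,
$$
and $v_r$ is the valuation at the prime $r$. A point $Q \ne O$ of $E(\QQ)$ has coordinates $(A/D^2, B/D^3)$ with
integers $A = A(Q)$, $B$ and $D = D(Q) \ge 1$ such that $AB$ is prime to $D$. The equation gives $B^2 \equiv A^3 \pmod D$, so
\begin{equation} \label{eq:Asquare}
A(Q) \text{ is the square of a unit modulo } D(Q).
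\end{equation}

Suppose $P \in E(\QQ)$ has infinite order and reduces to a nonsingular point modulo every prime. Its nonzero
multiples have the same properties. Put $A_n = A(nP)$ and $D_n = D(nP)$, and let $\rho(r)$ be the order of $P$
modulo $r$. Then $\rho(r) \le 2r+1$, and $r$ divides $D_n$ if and only if $\rho(r)$ divides $n$. In particular the
primitive divisors of $D_n$ are the primes with $\rho(r) = n$. The theory of the formal group
(\cite[Chapters IV and VII]{Si1}, \cite[Lemma 2.1]{Re}) shows that $D_m$ divides $D_{km}$ and that
\begin{equation} \label{eq:valuation}
v_r(D_{km}) = v_r(D_m) + v_r(k) \quad \text{if $r$ is an odd prime dividing $D_m$.}
\end{equation}

Let $\psi_n$ be the $n$-th division polynomial of $E$, so that $x(nP) = \phi_n(P)/\psi_n(P)^2$ where
$\phi_n \in \ZZ[x]$ is monic of degree $n^2$. Define
$$
W_n = W_n(P) = D_1^{\,n^2-1} \psi_n(P).
$$
These are integers, with $W_1 = 1$ and $W_{-n} = -W_n$. A theorem of Ayad (\cite[Th\'eor\`eme A]{A}) states that
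if $r \nmid D_1$ and $P$ is nonsingular modulo $r$, then $r$ does not divide both $\phi_n(P)$ and $\psi_n(P)$.
Since also $D_1^{2n^2}\phi_n(P) \equiv A_1^{n^2} \pmod{D_1}$, we have
\begin{equation} \label{eq:ayad}
D_n = D_1 |W_n| \qquad \text{and} \qquad A_n = D_1^{2n^2} \phi_n(P).
\end{equation}
For odd $n$, $\psi_n$ is a polynomial in $\ZZ[x]$ with leading term $n x^{(n^2-1)/2}$, so
\begin{equation} \label{eq:leading}
W_n \equiv n A_1^{(n^2-1)/2} \pmod{D_1^2} \qquad \text{($n$ odd)}.
\end{equation}
It follows that $W_s$ and $W_n$ are relatively prime when $s$ and $n$ are odd and relatively prime: a common prime factor $r$
would have $\rho(r) = 1$, and would then divide both $s$ and $n$ by \eqref{eq:leading}.
The classical identity $\psi_{m+n}\psi_{m-n} = \phi_n \psi_m^2 - \phi_m \psi_n^2$ becomes
\begin{equation} \label{eq:ward}
W_{m+n} W_{m-n} = A_n W_m^2 - A_m W_n^2 \qquad (m, n \ne 0).
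\end{equation}

When $E(\RR)$ is not connected it consists of the identity component $E(\RR)^0$ and a bounded component, which
lies to the left of $E(\RR)^0$ in the $(x,y)$-plane. Call a point $P \in E(\QQ)$ of infinite order {\it admissible} if
\begin{enumerate}
\item[(i)] $P$ lies on the bounded component of $E(\RR)$,
\item[(ii)] $P$ reduces to a nonsingular point modulo every prime, and
\item[(iii)] $D_1$ is odd, and either
$$
D_3 \equiv 0 \pmod 4, \qquad \text{or} \qquad D_4 \equiv 0 \ \text{ and } \ D_3 \equiv -D_1 \pmod 4 .
$$
\end{enumerate}
We say $P$ has {\it type} $b = 3$ in the first case of (iii) and {\it type} $b = 4$ in the second. In both cases 4 divides $W_b$, and
$\rho(2)$ is a divisor of $b$ greater than 1.

\begin{remark} \label{rem:families}
Admissible points are plentiful. For example, $P = (0,0)$ is admissible of type 3 on
$$
y^2 + y = x^3 + a_2 x^2 + a_4 x \qquad \text{if } a_2 \equiv a_4^2 \ (\text{mod } 4) \text{ and } a_2 + a_4 \le -2 ,
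$$
and of type 4 on
$$
y^2 + xy + y = x^3 + a_2 x^2 \qquad \text{if } a_2 \equiv 1 \ (\text{mod } 4) \text{ and } a_2 \le -3 .
$$
In both families the cubic polynomial $\psi_2^2$ is positive at $x = 0$ and negative at $x = 1$, which gives (i), and $\psi_2(P) = 1$,
which gives (ii). In the first family $W_3 = a_2 - a_4^2$, and in the second $W_3 = a_2$ and $W_4 = a_2 - 1$, which gives (iii).
The order of $P$ is infinite since $bP$ is a nonzero point of the formal group of $E$ over $4\ZZ_2$, which is torsion free.
\end{remark}

The terms of odd index have periodic signs and periodic residues modulo 4. The first of these facts is also contained in the
work of Silverman and Stephens \cite{S-S}.

\begin{proposition} \label{prop:signs}
Suppose $P$ has infinite order and satisfies {\rm (i)} and {\rm (ii)}, and let $n$ be an odd integer.
\begin{enumerate}
\item[(a)] The sign of $W_n$ is $(-1)^{(n-1)/2}$.
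\item[(b)] If $P$ is admissible of type $b$ and $n$ is prime to $b$, then $W_n \equiv (-1)^{\fl{n/b}} \pmod 4$.
\item[(c)] If moreover $n > 0$, then $nP$ is admissible of type $b$.
\end{enumerate}
\end{proposition}

\begin{proof}
For odd $m$ the point $mP$ is on the bounded component, while $2P$ is on $E(\RR)^0$. By \eqref{eq:ayad} and \eqref{eq:ward},
$$
W_{m+2} W_{m-2} = D_1^2 W_2^2 W_m^2 \big( x(2P) - x(mP) \big) > 0 .
$$
So the sign of $W_n$ depends only on $n$ modulo 4, and (a) follows from $W_{\pm 1} = \pm 1$.

For (b), the integer $n+b$ is prime to $b$, so $W_{n+b}$ is odd. Also $A_b \equiv 1 \pmod 4$ by \eqref{eq:Asquare}. Hence
$$
W_{n+2b} W_n = A_b W_{n+b}^2 - A_{n+b} W_b^2 \equiv 1 \pmod 4 ,
$$
and both sides of the congruence in (b) have period $2b$. They agree for $n = \pm 1$. If $b = 4$ they also agree for $n = \pm 3$,
since $W_3 = -D_3/D_1 \equiv 1 \pmod 4$. This proves (b).

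For (c), the point $nP$ satisfies (i) and (ii), $D_n$ is odd, and 4 divides $D_{bn}$. If $b = 4$, then (a) and (b) give
$D_n \equiv \leg{2}{n} D_1 \pmod 4$ for all odd $n > 0$, so $D_{3n} \equiv -D_n \pmod 4$.
\end{proof}

\section{Jacobi Symbols and Circular Units}

Fix $b \in \{3,4\}$. For relatively prime integers $s$ and $n$, of either parity, with $n > 0$, define
$$
\sigma(s,n) = \sum_{1 \le j \le n/b} \Big\lfloor \frac{js}{n} \Big\rfloor \ \in \FF_2 .
$$
All equations involving $\sigma$ are to be read in $\FF_2$. The sign $(-1)^{\sigma(s,n)}$ is that of the product of the
numbers $\sin(\pi j s/n)$. When $n = p$ is an odd prime and $s = 2a$, it is the product of the signs of the first $\fl{p/b}$ conjugates
of the circular unit $\sin(2\pi a/p)/\sin(2\pi/p)$. The description of these signs by the parity of integer parts is used in
\cite[\S 3]{DDK} to bound the rank of the circular unit signature matrix.

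Put $h = \fl{n/b}$. None of the fractions $js/n$ in the sum is an integer, so
\begin{equation} \label{eq:sigmashift}
\sigma(s+n,n) = \sigma(s,n) + \frac{h(h+1)}{2} \qquad \text{and} \qquad \sigma(-s,n) = \sigma(s,n) + h .
\end{equation}
In particular $\sigma(s,n)$ has period $2n$ in $s$. If $s > 0$, count the lattice points $(i,j)$ with $1 \le i \le s/b$ and
$1 \le j \le n/b$ on the two sides of the line $in = js$, as in Eisenstein's proof of quadratic reciprocity. This gives
\begin{equation} \label{eq:sigmarecip}
\sigma(s,n) + \sigma(n,s) = \fl{s/b} \fl{n/b} .
\end{equation}

Now let $P$ be admissible of type $b$. Since $W_n$ can be even we use the Kronecker symbol $\leg{a}{m}$ for $m > 0$, in which $\leg{a}{2}$ is
$1$ for $a \equiv \pm 1$ and $-1$ for $a \equiv \pm 3 \pmod 8$. If $a$ and $m$ are positive and relatively prime, with odd parts $a'$ and $m'$, then
\begin{equation} \label{eq:QR}
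\leg{-1}{m} = (-1)^{(m'-1)/2} \qquad \text{and} \qquad \leg{a}{m}\leg{m}{a} = (-1)^{(a'-1)(m'-1)/4} .
\end{equation}

Suppose $d > 1$ is odd and $r$ is a prime dividing $W_d$, and if $r = 2$ suppose that 8 divides $W_d$. For odd $s$ prime to $d$, the integer
$$
W_{s+2d} W_s = A_d W_{s+d}^2 - A_{s+d} W_d^2
$$
is prime to $r$. By \eqref{eq:Asquare} it is a square modulo $r$, and a square modulo 8 if $r = 2$. Therefore
\begin{equation} \label{eq:period}
\leg{W_{s+2d}}{r} = \leg{W_s}{r} .
\end{equation}
This periodicity allows the symbol of two terms to be evaluated by the Euclidean algorithm on their indices.

\begin{proposition} \label{prop:jacobi}
Suppose $P$ is admissible of type $b$ and $n > 0$ is odd. There is a $\delta(n) \in \FF_2$, equal to $0$ if $n$ is prime to $b$, such that
$$
\leg{W_s}{|W_n|} = \leg{s}{n} (-1)^{\sigma(s,n) + \delta(n) \fl{s/b}}
$$
for all odd integers $s$ prime to $n$.
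\end{proposition}

\begin{proof}
Define elements of $\FF_2$ as follows. Let $e(n) = (n-1)/2$, let $w(n)$ be $0$ or $1$ according as the odd part of $|W_n|$ is $1$ or $3$ modulo 4, and put
$$
u(n) = w(n) + e(n), \qquad \delta(n) = u(n) + \fl{n/b} .
$$
By Proposition \ref{prop:signs}, $\delta(n) = 0$ unless $b = 3$ and 3 divides $n$. Write
$\leg{W_s}{|W_n|} = (-1)^{J(s,n)}$. We claim that
\begin{enumerate}
\item[(a)] $J(s+2n,n) = J(s,n)$,
\item[(b)] $J(-s,n) = J(s,n) + w(n)$, and
\item[(c)] $J(s,n) + J(n,s) = u(s)u(n) + e(s)e(n)$ if $s > 0$.
\end{enumerate}
If $W_n$ is even then $b = 3$ divides $n$ and 4 divides $W_n$, so if $v_2(W_n)$ is odd then 8 divides $W_n$. Hence
\eqref{eq:period} applies with $d = n$ to every prime of odd multiplicity in $W_n$, which gives (a).
Statement (b) follows from \eqref{eq:QR}. Since $W_s = (-1)^{e(s)}|W_s|$, \eqref{eq:QR} also gives
$$
J(s,n) + J(n,s) = w(s)w(n) + e(s)w(n) + e(n)w(s) ,
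$$
which is (c).

These three rules and the value $J(s,1) = 0$ determine $J$ by induction on $n$: for $n > 1$, rules (a) and (b) reduce to the case $0 < s < n$, and
then (c) applies. So it suffices to verify them for the exponent $J'(s,n)$ of $-1$ on the right side of the formula in the proposition.

Clearly $J'(s,1) = 0$. Rule (a) holds by \eqref{eq:sigmashift}, since $\delta(n) \ne 0$ only if $b$ divides $n$. In that case $b$ does not divide $s$, so
replacing $s$ by $-s$ changes the parity of $\fl{s/b}$. Hence in all cases
$$
J'(-s,n) - J'(s,n) = e(n) + \fl{n/b} + \delta(n) = w(n) ,
$$
which is (b). Finally $\delta(s)\delta(n) = 0$ since $s$ and $n$ are relatively prime, so by \eqref{eq:sigmarecip}
\begin{align*}
J'(s,n) + J'(n,s) & = e(s)e(n) + \fl{s/b}\fl{n/b} + \delta(n)\fl{s/b} + \delta(s)\fl{n/b} \\
 & = e(s)e(n) + u(s)u(n) ,
\end{align*}
which is (c).
\end{proof}

\begin{remark}
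Evaluating the Jacobi symbol of two terms of a Lucas or Lehmer sequence in order to rule out squares is a method of Chao Ko, Terjanian \cite{T}
and Rotkiewicz \cite{Ro}. Granville \cite{G}, starting from an observation of Lenstra, used it to produce primitive divisors of odd
multiplicity. Proposition \ref{prop:jacobi} is an elliptic version of their formulas. Note that the odd primes of bad reduction do
not appear in it, and that for $n$ prime to $b$ the right side depends on $E$ and $P$ only through $b$. This is the reason our results are uniform.
\end{remark}

If $|W_p|$ were a square for a prime $p \ge 5$, Proposition \ref{prop:jacobi} would make $\sigma(s,p)$ a character in $s$. We show this never happens.

\begin{nonumlemma}
Suppose $b \in \{3,4\}$ and $p \ge 5$ is a prime. There is no homomorphism $\chi : (\ZZ/p\ZZ)^* \to \FF_2$ such that
$\sigma(s,p) = \chi(s)$ for all odd integers $s$ prime to $p$.
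\end{nonumlemma}

\begin{proof}
Suppose $\chi$ is such a homomorphism, so $(-1)^{\chi}$ is trivial or is the Legendre symbol. Put $h = \fl{p/b}$ and $\epsilon = h(h+1)/2 \in \FF_2$.
By \eqref{eq:sigmashift}, $\sigma(s,p) = \chi(s) + \epsilon$ for even $s$ prime to $p$. From the definition, $\sigma(s,p) = 0$ for
$1 \le s \le b$ and $\sigma(-1,p) = h$. Hence
$$
\chi(-1) = h, \qquad \chi(2) = \epsilon, \qquad \chi(3) = 0 .
$$
We first show that $\epsilon = 0$ and that, for some sign $\eta = \pm 1$,
\begin{equation} \label{eq:eta}
p \equiv \eta \pmod{12} \ \text{ if } b = 3, \qquad p \equiv \eta \pmod{24} \ \text{ if } b = 4 .
\end{equation}

Suppose $\chi \ne 0$. Then $\chi(3) = 0$ gives $p \equiv \pm 1 \pmod{12}$. If $b = 3$, it follows that $h \equiv 0$ or $3 \pmod 4$, so $\epsilon = 0$.
If $b = 4$, then $0 = \sigma(4,p) = \chi(4) + \epsilon = \epsilon$. So $\chi(2) = 0$ and $p \equiv \pm 1 \pmod 8$, which gives \eqref{eq:eta}.

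Suppose $\chi = 0$. Then $\epsilon = 0$ and $h$ is even, so 4 divides $h$. If $b = 3$ this gives $p \equiv 1 \pmod{12}$.
If $b = 4$ it gives $p \equiv 1$ or $3 \pmod{16}$. In this case we also have
$$
0 = \sigma(6,p) = h - \fl{p/6}, \qquad 0 = \sigma(12,p) = (h - \fl{p/12}) + (h - \fl{p/6}) .
$$
So $\fl{p/6}$ and $\fl{p/12}$ are even, that is, $p \equiv 1$ or $5 \pmod{24}$. Hence $p \equiv 1 \pmod{24}$.

In all cases, then, $\sigma(s,p) = 0$ for every positive integer $s$ having no prime factors other than 2 and 3. By \eqref{eq:eta}, $h$ is odd exactly when
$\eta = -1$. So for these $s$, equations \eqref{eq:sigmashift} and \eqref{eq:sigmarecip} give
\begin{equation} \label{eq:flip}
\sigma(\eta p, s) = \sigma(p,s) + h \fl{s/b} = \sigma(s,p) = 0 .
\end{equation}

If $b = 3$, write $\eta p = 1 + 2^k t$ with $t$ odd and $k \ge 2$, and take $s = 2^k$. Then $s \equiv 4$ or $8 \pmod{12}$, so
$K = \fl{s/3} \equiv 1$ or $2 \pmod 4$. For $1 \le j \le K$ we have $\fl{j\eta p/s} = jt$. Hence
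$\sigma(\eta p,s) = K(K+1)/2 = 1$, contradicting \eqref{eq:flip}.

If $b = 4$, write $\eta p = 1 + 8 \cdot 3^k t$ with $t$ prime to 3, and take $s = 4 \cdot 3^{k+1}$. For $1 \le j \le 3^{k+1}$ we have $j/s < 1/3$, so
$$
\Big\lfloor \frac{j \eta p}{s} \Big\rfloor = \Big\lfloor \frac{j}{s} + \frac{2jt}{3} \Big\rfloor = \Big\lfloor \frac{2jt}{3} \Big\rfloor .
$$
This is odd exactly when $jt \equiv 2 \pmod 3$, which holds for $3^k$ values of $j$. Hence $\sigma(\eta p,s) = 1$, again contradicting \eqref{eq:flip}.
\end{proof}

The device of choosing the modulus according to the exact power of 2 dividing $p \pm 1$ goes back to Cohn's determination of the
square Fibonacci numbers \cite{C}. Arguments of the same kind for Lucas and Lehmer sequences appear in \cite{Ro} and \cite{R-M}.

\section{Primes of Odd Multiplicity}

We begin with prime indices, together with three composite indices that are needed to deal with the prime 3.

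\begin{proposition} \label{prop:primitive}
Suppose $P$ is admissible of type $b$. If $n \ge 5$ is a prime, or if $(b,n)$ is $(4,9)$, $(3,15)$ or $(3,21)$, then $D_n$ has a primitive
divisor of odd multiplicity.
\end{proposition}

\begin{proof}
Suppose not. A primitive divisor of $D_n$ has the same multiplicity in $W_n$ as in $D_n$. So for every prime $r$ of odd multiplicity in $W_n$, the order
$d = \rho(r)$ is a proper divisor of $n$. Consider $\leg{W_s}{r}$ as a function of the odd integers $s$ prime to $n$.

If $d = 1$, then $r$ divides $D_1$, and \eqref{eq:leading} shows that $r$ divides $n$ and that $\leg{W_s}{r} = \leg{s}{r}$.
If $d > 1$, then $r$ divides $W_d$ and $\leg{W_s}{r}$ has period $2d$ by \eqref{eq:period}. This includes the case $r = 2$: then $d = b = 3$,
and $D_n/D_3$ is odd by \eqref{eq:ayad} and \eqref{eq:leading} applied to $3P$, so $v_2(W_3) = v_2(W_n)$ is odd and 8 divides $W_3$.

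If $n$ is prime, only $d = 1$ and $r = n$ can occur. Then $\leg{W_s}{|W_n|}$ is identically $1$ or identically $\leg{s}{n}$, and
Proposition \ref{prop:jacobi} contradicts the lemma.

In the other three cases, Proposition \ref{prop:jacobi} shows that $\sigma(s,n)$ is a sum of functions each having period 6 or period $2n/3$.
Such a function sums to 0 in $\FF_2$ over the values of $s$ listed below, since these fall into congruent pairs modulo 6 and also modulo $2n/3$.
$$
\begin{array}{c|c|c}
(b,n) & s & \sum_{j \le n/b} \fl{js/n} \\ \hline
(4,9) & 1,\ 7 & 0,\ 1 \\
(3,15) & 1,\ 7,\ 11,\ 17 & 0,\ 4,\ 8,\ 15 \\
(3,21) & 1,\ 5,\ 19,\ 29 & 0,\ 3,\ 21,\ 35
\end{array}
$$
In each row the entries of the last column have odd sum, a contradiction.
\end{proof}

Because Proposition \ref{prop:primitive} holds for every admissible point, it can be applied to the multiples of $P$. This gives information about all the terms of the sequence.

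\begin{theorem} \label{thm:1}
Suppose $P$ is admissible. Let $n$ be a positive integer and let $q \ge 5$ be an odd prime power dividing $n$. Then there is an odd prime $r$
of odd multiplicity in $D_n$ such that $q$ divides $\rho(r)$. In particular, $D_q$ has a primitive divisor of odd multiplicity.
\end{theorem}

\begin{proof}
We may assume $q$ is the exact power of the prime $p$ dividing $n$. It suffices to find positive integers $k$ and $d$, with $p \mid d$ and $q \mid kd \mid n$,
and an odd prime $r$ not dividing $n/kd$, such that $kP$ has order $d$ modulo $r$ and $v_r(D_{kd})$ is odd. Indeed, $v_r(D_n)$ is then odd by
\eqref{eq:valuation}. Also $\rho(r)/\gcd(\rho(r),k) = d$ is divisible by $p$, so $v_p(\rho(r)) = v_p(kd)$. Let $m$ be the odd part of $n$.

Suppose $b = 4$. Take $d = p$ if $p \ge 5$ and $d = 9$ if $p = 3$, and let $k = m/d$. The point $kP$ is admissible of type 4 by Proposition \ref{prop:signs}, and
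Proposition \ref{prop:primitive} applied to it provides $r$. This prime is odd because $D_m$ is odd.

Suppose $b = 3$ and $p = 3$, so 9 divides $m$. Take $d = 3$ and $k = m/3$, and put $Q = kP$. Then 4 divides $D(Q)$, so $W_3(Q) \equiv 3 \pmod 8$
by \eqref{eq:leading}, while $W_3(Q) < 0$ by Proposition \ref{prop:signs}(a). Hence $D_m/D_k = |W_3(Q)| \equiv 5 \pmod 8$. This integer is
neither a square nor 3 times a square, so some prime $r \ge 5$ divides it to an odd power. By \eqref{eq:leading}, $r$ does not divide $D_k$, so $r$ is as required.

Suppose $b = 3$ and $p \ge 5$. Let $kp$ be the largest divisor of $n$ prime to 6, so $kP$ is admissible of type 3. Proposition \ref{prop:primitive}
applied to $kP$ with $d = p$ provides a prime $r$, which is odd because $D_{kp}$ is odd. It is as required unless $r = 3$ and 3 divides $n$.
In that case $p \le \rho(3) \le 7$, and we apply Proposition \ref{prop:primitive} with $d = 3p$ instead. The prime $r$ so obtained has
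$\rho(r) \ge 15$, so it is neither 2 nor 3, and it is as required.
\end{proof}

\begin{corollary} \label{cor:squares}
Suppose $P$ is admissible. If $D_n$ is a square or twice a square, then $n = 2^a$ or $n = 3 \cdot 2^a$ for some $a \ge 0$.
\end{corollary}

\begin{proof}
Every other $n$ is divisible by an odd prime power $q \ge 5$.
\end{proof}

\begin{remark} \label{rem:example}
For $P = (0,0)$ on $y^2 + y = x^3 - 2x$, which is admissible by Remark \ref{rem:families}, the sequence begins
$1, 1, 4, 15, 79, 584, 8431$. So $q = 3$ cannot be included in Theorem \ref{thm:1}. If $n = 2^a$ or $3 \cdot 2^a$ with $a \ge 2$, then $v_5(D_n) = 1$ by
\eqref{eq:valuation}. Hence the only squares in this sequence are $D_1$, $D_2$ and $D_3$.
\end{remark}

\begin{corollary} \label{cor:products}
Suppose $P$ is admissible.
\begin{enumerate}
\item[(a)] If some odd prime power $q \ge 5$ divides exactly one of $n_1, \dots, n_k$, then $D_{n_1} \cdots D_{n_k}$ is not a square.
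\item[(b)] If $n \ge 0$, $k \ge 2$ and $n + k \ge 5$, then $D_{n+1} D_{n+2} \cdots D_{n+k}$ is not a square.
\end{enumerate}
\end{corollary}

\begin{proof}
The prime $r$ of Theorem \ref{thm:1} divides only one factor of the product in (a), and it does so to an odd power.

For (b) we find a $q$ as in (a). If $k = 2$, one of the two indices is odd and at least 5, so it has a prime power divisor $q \ge 5$.
If $3 \le k \le n$, Sylvester's theorem states that $(n+1) \cdots (n+k)$ has a prime divisor $q > k$.
If $k > n$, take the largest prime $q \le n+k$, which satisfies $2q > n+k > 2n$ by Bertrand's postulate.
\end{proof}

\begin{remark}
Hajdu, Laishram and Szikszai \cite{HLS} prove finiteness theorems, for a fixed sequence, for perfect powers among products of terms whose indices
are in arithmetic progression; see \cite{B} and \cite{K} for more recent work on products. Reynolds \cite{Re} and Nowroozi and Siksek \cite{N-S}
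use modular methods to bound the exponent of a perfect power term under various hypotheses, and \cite{Re} shows that certain sequences on
Mordell and congruent number curves contain no perfect powers at all.

Primitive divisors of odd multiplicity in elliptic sequences were considered by Cornelissen and Zahidi \cite{C-Z}. They conjecture that in a suitable
sequence these can be found among the primes inert in one of finitely many quadratic fields, and they obtain such divisors in one sequence for a set of prime
indices of density at least $95.5\%$. Theorem \ref{thm:1} covers every prime index $p \ge 5$, but says nothing about inertness.
\end{remark}

\section{The Power of 2 in the Index}

The terms of even index come from points on $E(\RR)^0$, where the signs of the division polynomials are no longer periodic.
Choose an isomorphism of Lie groups $\theta : E(\RR)^0 \to \RR/\ZZ$, and for $Q \in E(\RR)^0$ let $\|Q\| \in [0,1/2]$ be the distance from
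$\theta(Q)$ to 0. This does not depend on the choice of $\theta$. It is the absolute value of the least elliptic logarithm of $Q$ divided by the
least positive real period, and it is irrational if $Q$ has infinite order.

\begin{proposition} \label{prop:doubling}
Suppose $Q \in E(\QQ) \cap E(\RR)^0$ has infinite order and is nonsingular modulo every prime. Suppose that either
\begin{enumerate}
\item[(a)] $4$ divides $D(Q)$ and $\|Q\| > 1/4$, or
\item[(b)] $D(Q)$ is odd, $4$ divides $D(3Q)$, and $\|Q\| < 1/4$.
\end{enumerate}
Then some odd prime not dividing $D(2Q)$ has odd multiplicity in $D(4Q)$.
\end{proposition}

\begin{proof}
The quotient $\psi_4/\psi_2$ is a polynomial in $\ZZ[x]$ with leading term $2x^6$, so $V = W_4(Q)/W_2(Q)$ is an integer. By \eqref{eq:ayad},
$|V| = D(4Q)/D(2Q)$. Since $\psi_4(Q) = \psi_2(2Q)\psi_2(Q)^4$, the sign of $V$ is that of $\psi_2(Q)\psi_2(2Q)$. The function
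$\psi_2 = 2y + a_1 x + a_3$ has one sign where $0 < \theta < 1/2$ and the other where $1/2 < \theta < 1$. So $V > 0$ exactly when the first two
binary digits of $\theta(Q)$ agree, that is, when $\|Q\| < 1/4$.

In case (a), $V \equiv 2A(Q)^6 \pmod{D(Q)^2}$, so $V \equiv 2 \pmod 8$, and $V < 0$. In case (b), \eqref{eq:ward} and \eqref{eq:Asquare} give
$$
V \, W_2(Q)^2 = A(Q) W_3(Q)^2 - A(3Q) \equiv -1 \pmod 4 ,
$$
so $V \equiv 3 \pmod 4$, and $V > 0$. In both cases the odd part of $|V|$ is 3 modulo 4, so an odd prime divides $V$ to an odd power.
By \eqref{eq:valuation} this prime does not divide $D(2Q)$.
\end{proof}

\begin{theorem} \label{thm:2}
Suppose $P$ is admissible. Let $S$ be a finite set of odd primes and let $N$ be the least common multiple of $12$ and the orders $\rho(r)$, $r \in S$.
If every odd prime outside $S$ has even multiplicity in $D_n$, then the odd part of $n$ divides $N$ and
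$$
n \le \frac{N}{\|NP\|} .
$$
In particular, if $D_n$ is a square then $n \le 12/\|12P\|$.
\end{theorem}

\begin{proof}
Write $n = 2^a m$ with $m$ odd. By Theorem \ref{thm:1}, every prime power $q \ge 5$ dividing $m$ divides $\rho(r)$ for some $r \in S$. Since 3 divides $N$,
it follows that $m$ divides $N$.

Let $\nu = v_2(N) \ge 2$ and $t = a - \nu - 2$. If $t < 0$ then $n \le 2N \le N/\|NP\|$, so assume $t \ge 0$. Put
$Q_j = 2^{\nu + j} m P$ for $0 \le j \le t$ and $M = N/(2^\nu m)$. Then $NP = MQ_0$ and $N/n = 2^{-t-2} M$.

No $Q_j$ satisfies (a) or (b) of Proposition \ref{prop:doubling}. For the prime $r$ so obtained would have $v_2(\rho(r)) = \nu + j + 2 > \nu$,
so would not lie in $S$, and it would have odd multiplicity in $D_n$ by \eqref{eq:valuation}.

Suppose $b = 4$, or $b = 3$ and 3 divides $m$. Then 4 divides each $D(Q_j)$, so $\|Q_j\| < 1/4$ for $0 \le j \le t$. Hence
$\|Q_j\| = 2^j \|Q_0\|$ for these $j$, and $\|Q_0\| < 2^{-t-2}$. Therefore $\|NP\| \le M \|Q_0\| < N/n$.

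Suppose $b = 3$ and 3 does not divide $m$. Then each $D(Q_j)$ is odd and 4 divides each $D(3Q_j)$, so $\|Q_j\| > 1/4$ for $0 \le j \le t$. Hence
$\|Q_{j+1}\| = 1 - 2\|Q_j\|$ for $j < t$, and
$$
\big| \, \|Q_0\| - 1/3 \, \big| = 2^{-t} \big| \, \|Q_t\| - 1/3 \, \big| < 2^{-t}/6 .
$$
So $\|3Q_0\| < 2^{-t-1}$. Here 3 divides $M$, and therefore $\|NP\| \le (M/3) \|3Q_0\| < N/n$.
\end{proof}

\section{Rational Points on Double Covers}

A double cover of $E$ over $\QQ$ that is branched at $O$ has an equation $z^2 = G(x,y)$, where $G = G_0(x) + G_1(x) y$ has integer coefficients and a pole
of odd order at $O$. Any double cover with a rational branch point takes this form after a translation on $E$. The monomials $x^i$ and $x^i y$ have
distinct pole orders $2i$ and $2i+3$ at $O$. The {\it leading coefficient} of $G$ is the coefficient of its monomial of greatest pole order.

\begin{corollary} \label{cor:covers}
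Suppose $E(\QQ)$ is generated by an admissible point $P$. Let $C$ be the double cover $z^2 = G(x,y)$, with $G$ as above. Let $S$ be the set of odd primes
dividing the leading coefficient of $G$ and let $N$ be as in Theorem \ref{thm:2}. Then every rational point of $C$ lies over a point $nP$ with
$|n| \le N/\|NP\|$.
\end{corollary}

\begin{proof}
Suppose $n \ne 0$ and $G(nP)$ is a square in $\QQ$, and let $r \notin S$ be an odd prime dividing $D_n$. If $k$ is the order of the pole of $G$, then the leading
term of $G(nP)$ has valuation $-k \, v_r(D_n)$ at $r$ and the other terms have larger valuation. Hence $k \, v_r(D_n)$ is even. Since $k$ is odd,
$v_r(D_n)$ is even, and Theorem \ref{thm:2} applies to $|n|$.
\end{proof}

\begin{remark}
The bound depends on $G$ only through the primes dividing its leading coefficient, so it is independent of the genus of $C$ and of the other coefficients.
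There is no hypothesis on the rank of the Jacobian of $C$, as there is in Chabauty's method. Nor is a second map from $C$ to $E$ required, as it is in the
method of Dem'janenko and Manin (made explicit in \cite{CVV}).

An effective form of Faltings's theorem has been reported very recently (see the account in \cite[\S 2.1]{X}). We make no use of it. It would bound
the index of a square term by a function of the heights of $E$ and $P$, and so would not give the absolute statements in Theorem \ref{thm:1} and its corollaries.
\end{remark}

\section{Remarks on the Remaining Cases}

Some condition at 2 is necessary for this method. If $P$ satisfies (i) and (ii) but 4 divides $D_1$, then $|W_n| \equiv 1 \pmod 4$ for all odd $n$, by
\eqref{eq:leading} and Proposition \ref{prop:signs}(a). The induction in Proposition \ref{prop:jacobi} then shows that all the symbols
$\leg{W_s}{|W_n|}$ considered there equal 1, so they give no obstruction to $|W_n|$ being a square.

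If $P$ lies on $E(\RR)^0$, the signs of the $W_n$ are governed by an irrational rotation (\cite{S-S}). One is then led to sums like $\sigma(s,n)$ with $1/b$
replaced by an irrational number, and we do not know how to prove the analogue of the lemma for them.

For admissible points two questions remain. We do not know whether the exponent $a$ in Corollary \ref{cor:squares} is bounded by an absolute constant.
Nor do we know whether $D_n$ has a primitive divisor of odd multiplicity for every odd $n \ge 5$. For composite $n$, the proof of
Proposition \ref{prop:primitive} shows this holds whenever $\sigma(s,n)$, as a function of the odd $s$ prime to $n$, is not a sum of functions
having periods $2d$ with $d$ a proper divisor of $n$.

\end{document}
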